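\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Pg}{\mathsf{P}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
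\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{{\huge\sffamily The universal domain of meromorphic systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the twisted fundamental groupoid of an arbitrary effective divisor on a complex manifold of any dimension. On a quasi-projective manifold we determine the largest domain to which the solutions of all flat connections with poles bounded by the divisor extend: it is a Lie groupoid, but in general a different one. On every Riemann surface, apart from the sphere with one simple pole, the twisted fundamental groupoid is the exact domain of existence of the solution of a single system of rank two.
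\end{abstract}

\tableofcontents

\section{Introduction}

The solution of a linear system of differential equations is a function of a path. For a flat connection on a complex manifold $\U$ it is the parallel transport $\Psi$, which is holomorphic on the fundamental groupoid $\Pi_1(\U)$. Suppose that $\U$ is the complement of an effective divisor $\D$ in a manifold $\X$, and that the connection has poles bounded by $\D$. Then $\Psi$ usually degenerates when one end of the path runs into $\D$. It stays regular, however, if both ends do so together and the path is short enough. One would like to know exactly how far $\Psi$ can be continued.

For curves, Gualtieri, Li and Pym~\cite{GLP} proposed an answer: the source-simply connected groupoid $\Pi_1(\X,\D)$ of the Lie algebroid $\sT_\X(-\D)$. They build it by gluing local models, the Stokes groupoids, to $\Pi_1(\U)$. They show that it is Hausdorff unless $\D$ is a single reduced point on $\PP^1$, and they identify it with an open subset of a projective line bundle. Since every solution is holomorphic on this groupoid, they call it the universal domain of definition. Their result is a lower bound, in dimension one. It does not say whether the solutions extend further.

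In this paper we find the exact domain, in every dimension. It is the middle term in the following sequence of locally biholomorphic morphisms of groupoids.
\[
\Pi_1(\X,\D)\;\longrightarrow\;\hPi(\X,\D)\;\longrightarrow\;\Pair(\X,\D)
\]
The groupoid on the right is an open subset of a blowup of $\X\times\X$. We describe the one on the left for any complex manifold and any effective divisor. It is Hausdorff if and only if the meridian of each component of multiplicity one has infinite order in $\pi_1(\U)$ (Theorem~\ref{thm:haus}). We also decide when it is Stein (Theorem~\ref{thm:stein}).

Our main result is Theorem~\ref{thm:univ}. For quasi-projective $\X$ we construct a Hausdorff Lie groupoid $\hPi(\X,\D)$ with the following universal property: all solutions extend along a degenerating holomorphic family of paths if and only if the family extends to a map into $\hPi(\X,\D)$. There is no condition on the family, or on the singularities and multiplicities of $\D$. The theorem also covers connections that are logarithmic along a simple normal crossing divisor. We compute $\hPi(\X,\D)$ from $\pi_1(\U)$ and its meridians, and give necessary and sufficient conditions for it to equal $\Pi_1(\X,\D)$ (Corollary~\ref{cor:compare}). These fail already for two lines in the projective plane, where every solution continues beyond $\Pi_1(\X,\D)$.

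We then ask when one equation is enough, in the strong sense that its solution embeds $\Pi_1(\X,\D)$ as a \emph{closed} submanifold of the gauge groupoid. For simple normal crossing divisors we give a complete criterion (Theorem~\ref{thm:single}). For Riemann surfaces, compact or not, a system of rank two always does this, except in the non-Hausdorff case above (Theorem~\ref{thm:curve}). So in dimension one the groupoid of~\cite{GLP} admits no enlargement at all.

Two limitations should be stated. We allow connections on reflexive sheaves, as is usual for lattices in higher dimension. Vector bundles give the same universal domain if $\dim\X\le2$ or if the support of $\D$ has simple normal crossings, but we do not know whether they do so in general. We also do not treat embeddings by a single system along more singular divisors.

Several ingredients come from earlier work. Blowups of groupoids along smooth hypersurfaces are due to Gualtieri and Li~\cite{GL}. Bischoff~\cite{Bis} studies the groupoid of the logarithmic tangent bundle of a smooth hypersurface, and relates its failure to be Hausdorff to the fundamental group of a tubular neighbourhood; see~\cite{dHL} for Hausdorff integrations in general. For finite coverings and normal crossing divisors, the \'etale extension of \S\ref{sec:etale} and its groupoid structure appear in the ramification theory of Abbes and Saito~\cite{AS,Saito}. Recovering functions on a groupoid from its regular representation is a standard Tannakian device~\cite{DelTan}. Qaisar and Taroyan~\cite{QT} study Tannakian reconstruction for analytic stacks, including those of Stokes groupoids, using liquid quasi-coherent sheaves instead of connections of finite rank. Nikolaev~\cite{Nik} proves an analytic universal property of a similar kind for a groupoid that governs convolution products.

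\vspace{1em}
\noindent{\it Organization of the paper:}
\vspace{1ex}

Section~\ref{sec:systems} fixes our terminology for systems and their solutions. Sections~\ref{sec:constr} and~\ref{sec:ssc} construct the groupoids on an arbitrary complex manifold. The universal property is proved in Section~\ref{sec:univ}, and the embedding theorems in Section~\ref{sec:single}. A reader who is interested only in curves may go from \S\ref{sec:haus} directly to \S\ref{sec:curves}.

\section{Lie algebroids and meromorphic systems}\label{sec:systems}

In what follows, $\X$ is a connected complex manifold of dimension $n$, and $\D$ is an effective divisor with support $|\D|$ and local equation $f$. Lie groupoids are holomorphic and not necessarily Hausdorff. The product $gh$ is defined when $s(g)=t(h)$. A map is \'etale if it is locally biholomorphic.

\subsection{Systems and their solutions}

We consider Lie algebroids $\sA\subset\sT_\X$ that agree with $\sT_\X$ on the complement $\U$ of a hypersurface, and we put $\Gamma=\pi_1(\U)$. The main example is $\sA=\sT_\X(-\D)$, with $\U=\X\setminus|\D|$. If a manifold $\W$ comes with one or more maps to $\X$, then $\W^\circ$ denotes the set of points that all of them send to $\U$, and $\partial\W=\W\setminus\W^\circ$.

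\begin{definition}
A \defn{system} is a reflexive coherent sheaf $\sE$ with a flat $\sA$-connection. Its \defn{solution} is the parallel transport $\Psi:s^*\sE\to t^*\sE$ over $\Pi_1(\U)$. Its \defn{matrix coefficients} are the functions $\langle t^*\xi,\Psi(s^*v)\rangle$, for local sections $v$ of $\sE$ and $\xi$ of $\sE^\vee$ on open subsets of $\X$.
\end{definition}

For $\sA=\sT_\X(-\D)$, a system is a flat connection $\sE\to\Omega^1_\X(\D)\otimes\sE$. A system is locally free over $\U$, and outside a subset of codimension at least three. Sections of reflexive sheaves extend across analytic subsets of codimension at least two, and reflexivity is preserved by pullback along submersions. If $\sE$ is locally free, we view $\Psi$ as a map to the gauge groupoid $\GL(\sE)$ of isomorphisms $\sE|_x\to\sE|_y$.

\begin{lemma}\label{lem:lie}
If $\G$ is a source-simply connected integration of $\sA$, then the solution of any system extends to an isomorphism $s^*\sE\to t^*\sE$ over $\G$.
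\end{lemma}

\begin{proof}
For locally free $\sE$ this is Lie's second theorem~\cite[Theorem 3.8]{GLP}. In general, the local flows of sections of $\sA$ lift to $\sE$, as one sees by lifting the connection to a free presentation. So the locus $\Sigma$ where $\sE$ is not locally free is a union of orbits. Apply the theorem over $\X\setminus\Sigma$, and extend $\Psi^{\pm1}$ across $s^{-1}(\Sigma)$ by reflexivity.
\end{proof}

\subsection{Monodromy and the profinite topology}

The profinite closure of a subgroup $T\subset\Gamma$ is $\overline T=\bigcap TN$, where $N$ runs over the normal subgroups of finite index. Let $N_0$ be the closure of the trivial subgroup, so that $\Gamma$ is residually finite when $N_0=1$. The next lemma is Mal'cev's classical argument~\cite{Mal}.

\begin{lemma}\label{lem:span}
Let $\Gamma$ be finitely generated and let $\rho:\Gamma\to\GL_r(\CC)$ be a representation. If $\gamma\in\overline T$, then $\rho(\gamma)$ lies in the linear span of $\rho(T)$. Moreover $\rho(N_0)=1$.
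\end{lemma}

\begin{proof}
Otherwise there is a linear form $\ell$ on matrices with $\ell(\rho(T))=0$ and $\ell(\rho(\gamma))=1$. Let $R\subset\CC$ be a finitely generated ring containing the coefficients of $\ell$ and the entries of $\rho(\Gamma)$, and let $\mathfrak m\subset R$ be a maximal ideal. The field $R/\mathfrak m$ is finite, so $\rho(\gamma)$ is congruent modulo $\mathfrak m$ to an element of $\rho(T)$. Applying $\ell$ gives $1\in\mathfrak m$, which is absurd. For the last claim, take $T=1$ and replace $\rho$ by $\rho\oplus1$.
\end{proof}

\section{Construction of Lie groupoids along divisors}\label{sec:constr}

\subsection{Twisted pair groupoids}

\begin{definition}
A \defn{model} is a Hausdorff Lie groupoid $\Pg$ over $\X$, together with the complement $\U$ of a hypersurface, such that $s^{-1}(\U)=t^{-1}(\U)$ and $(t,s)$ identifies this set with $\U\times\U$. It is \defn{algebraic} if $\X$ is a smooth quasi-projective variety, $\U$ is Zariski open, $\Pg$ is an algebraic groupoid, and $(t,s):\Pg\to\X\times\X$ is an affine morphism.
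\end{definition}

The Lie algebroid of a model is of the kind considered in Section~\ref{sec:systems}. Models can be twisted along any divisor, by the following version of the blowup of~\cite{GL} and the dilatation of~\cite{Saito}.

\begin{proposition}\label{prop:twist}
Let $\Pg_0$ be a model with Lie algebroid $\sA_0$. In the blowup of $\Pg_0$ along the subspace $\id(\D)$, let $\Pg$ be the open set where each of $s^*f$ and $t^*f$ generates the exceptional ideal. Then $\Pg$ is a model with Lie algebroid $\sA_0(-\D)$. It is algebraic if $\Pg_0$ and $\D$ are.
\end{proposition}

\begin{proof}
The ideal $\sI$ of $\id(\D)$ contains $s^*f$ and $t^*f$. Away from $\id(\D)$, the space $\Pg$ consists of the arrows of $\Pg_0$ with both ends outside $|\D|$. Near a point of $\id(\D)$, choose coordinates $(x,v)$ in which $s=x$ and the identities are given by $v=0$. Then $\sI=(f(x),v_1,\dots,v_n)$. The chart of the blowup on which $s^*f$ generates $\sI$ has coordinates $(x,u)$ with $v=f(x)u$, and $\Pg$ is the subset where the holomorphic function $J=t^*f/s^*f$ is nonzero. So $\Pg$ is a Hausdorff manifold, $s$ is a submersion, and in the algebraic case $\Pg\to\Pg_0$ is affine.

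The identities lift to $u=0$. Inversion lifts by symmetry, so $t$ is a submersion too. On the manifold $\Pg\times_\X\Pg$, the pullbacks of $f$ by the three maps to $\X$ generate one ideal, which is also the pullback of $\sI$ from either factor. Since $\id(\D)$ is a subgroupoid, the pullback of $\sI$ by the multiplication of $\Pg_0$ is contained in this ideal, hence equal to it. So multiplication lifts. The groupoid axioms hold by density, and the relation $\partial_{u_i}=f\partial_{v_i}$ identifies the Lie algebroid.
\end{proof}

\begin{example}\label{ex:pair}
Twisting $\X\times\X$ gives a model $\Pair(\X,\D)$ for $\sT_\X(-\D)$. In coordinates near $p\in|\D|$,
\[
s(x,u)=x,\qquad t(x,u)=x+f(x)u,\qquad J(p,u)=1+df_p(u).
\]
The source fibre over $p$ is therefore the isotropy group $\{u\in\CC^n:1+df_p(u)\ne0\}$.\qed
\end{example}

\begin{example}\label{ex:log}
Let $\Y=\sum\Y_i$ be a simple normal crossing divisor with finitely many components and local equations $f_i$. The equations $f_i(y)=\lambda_if_i(x)$, with $\lambda_i\in\CC^*$, define a model for $\sT_\X(-\log\Y)$. Twisting it gives a model for $\sT_\X(-\log\Y)(-\D)$, whose systems are the flat connections with coefficients in $\Omega^1_\X(\log\Y)(\D)$. These models are algebraic if $\X$ is quasi-projective and $\Y,\D$ are algebraic.\qed
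\end{example}

By a \defn{proper embedding} we mean a proper injective holomorphic immersion. Properness can be tested on sequences lying in a dense subset of the domain, and we always do so over $\U$.

\begin{lemma}\label{lem:E0}
If $\X$ has an injective holomorphic immersion into $\PP^d$, then $\sT_\X(-\D)$ has a locally free system $\sE_0$ with trivial monodromy whose solution is a proper embedding $\Pair(\X,\D)\to\GL(\sE_0)$.
\end{lemma}

\begin{proof}
Let $\sE_0=\sO(-1)+\sO(-\D)^{d+1}\subset\sO^{d+1}$, where $\sO(-1)$ is the tautological subbundle. The algebroid maps $\sO$ into $\sO(-\D)$, so $\sE_0$ is a system for the trivial connection. Any two points of $\X$ lie in a common affine chart of $\PP^d$, with coordinates $z$ say. In the frame $(1,z),fe_1,\dots,fe_d$, the transport from $x$ to $y$ is
\[
\begin{pmatrix}1&0\\[2pt] \dfrac{z(x)-z(y)}{f(y)}&\dfrac{f(x)}{f(y)}\,1_d\end{pmatrix}.
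\]
Suppose that this matrix and its inverse stay bounded as $(x,y)\to(p,q)$. Then either $p,q\in\U$, or $p=q\in|\D|$. In the second case we may take $n$ of the $z_j$ as local coordinates, and the entries of the matrix include $J^{-1}$ and $-J^{-1}u$. Hence the solution extends to a proper embedding.
\end{proof}

\subsection{\'Etale extension of the fundamental groupoid}\label{sec:etale}

Fix a model $\Pg$ with Lie algebroid $\sA$, and a normal subgroup $N\subset\Gamma$. The groupoid $\Pi^N=\Pi_1(\U)/N$ is a covering space of $\Pg^\circ=\U\times\U$. We extend it over $\partial\Pg$ by filling in all the sheets that do not branch.

Let $\M^N$ be the set of germs, at points $g\in\Pg$, of sections of this covering over $O^\circ$, where $O$ is a neighbourhood of $g$. A section over $O^\circ$ has a germ at every point of $O$, and we use the resulting maps $O\to\M^N$ as charts. If $O$ is connected then so is $O^\circ$, and two sections over $O^\circ$ are equal or disjoint. Hence $\M^N$ is a Hausdorff complex manifold, \'etale over $\Pg$, with $(\M^N)^\circ=\Pi^N$. An inclusion $N\subset N'$ gives an \'etale map $\M^N\to\M^{N'}$, and $\M^\Gamma=\Pg$.

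Each point of $\Pg$ is the centre of arbitrarily small \defn{boxes} $B\times\Delta$, where $B\subset\X$ and $\Delta$ are balls and $s$ is the first projection. We always take $B$ so small that $B\setminus B^\circ$ is a cone in the sense of the local conic structure theorem. Shrinking $B$ then does not change the homotopy type of $B^\circ$. So every germ at the centre of a box $O$ comes from a section over all of $O^\circ$.

\begin{lemma}\label{lem:lift}
Let $\W$ be a complex manifold, not necessarily Hausdorff, and let $\phi:\W\to\Pg$ be a holomorphic map such that $s\circ\phi$ is a submersion. Then any lift of $\phi|_{\W^\circ}$ to $\Pi^N$ extends uniquely to a lift $\W\to\M^N$.
\end{lemma}

\begin{proof}
Locally $\phi$ is a map of boxes $B\times\Delta'\to B\times\Delta$ over $B$. Its restriction over $B^\circ$ is a homotopy equivalence. So the lift is the pullback of a unique section over $B^\circ\times\Delta$, which is a chart of $\M^N$.
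\end{proof}

Apply the lemma to the identity, inversion and multiplication maps, with $\W=\X$, $\M^N$ and $\M^N\times_\X\M^N$. It shows that $\M^N$ is a Lie groupoid with Lie algebroid $\sA$; the axioms again hold by density.

Let $\K^N$ be the kernel of $\M^N\to\Pg$. An element $k$ of its fibre $\K^N_p$ is a continuous family of loops $k(x)\in\pi_1(\U,x)/N$, for $x\in B^\circ$, where $B$ is a small ball about $p$. After choosing a base point in $B^\circ$, we therefore have
\[
\K^N_p=\text{the centralizer in $\Gamma/N$ of the image of $\pi_1(B^\circ)$}.
\]
We write $x\mapsto k(x)$ also for the corresponding section of $\K^N$ over all of $B$.

Let $\G$ be the source-simply connected integration of $\sA$. Its source fibres are the universal covers of the identity components of those of $\Pg$~\cite[Proposition 6.6]{MM}, so $\G^\circ=\Pi_1(\U)$. Lemma~\ref{lem:lift} gives an \'etale morphism
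\[
\kappa:\G\to\M^N.
\]
Its image $\M^N_c$ is the open subgroupoid formed by the identity components of the source fibres. If the monodromy of a system is trivial on $N$, then its solution extends to $\M^N_c$. Indeed, Lemma~\ref{lem:lie} provides local extensions, and these agree on the dense set $\Pi^N$.

\begin{definition}
The \defn{hull} $\Hg^N$ is the open subset of $\M^N$ obtained by deleting those irreducible components of the hypersurface $\partial\M^N$ that do not meet $\M^N_c$.
\end{definition}

We omit the superscript $N$ when $N$ is trivial.

\section{The source-simply connected groupoid of a divisor}\label{sec:ssc}

In this section $\Pg=\Pair(\X,\D)$ and $\G=\Pi_1(\X,\D)$. A component of $\D$ is \defn{simple} if it has multiplicity one, and a point $p\in|\D|$ is simple if $df_p\neq0$.

\subsection{The Hausdorff property}\label{sec:haus}

By Example~\ref{ex:pair}, the source fibres of $\Pg$ are connected, so $\G\to\Pg$ is surjective. If $p\in|\D|$ is not simple, the fibre over $p$ is $\CC^n$ and $\G_p=\Pg_p$. If $p$ is simple, choose coordinates with $f=x_1$. The kernel of $\G_p\to\Pg_p$ is then infinite cyclic, generated by the loop
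\[
u=(e^{2\pi ir}-1,0,\dots,0),\qquad 0\le r\le1.
\]
The same formula defines a loop in each nearby source fibre, and over $\U$ its target traces out the meridian $m$ of $\D$. So $\kappa$ sends the generator to $m\in\K^N_p$, and
\begin{equation}\label{eq:kernel}
\K^N_p\cap\M^N_c=\begin{cases}\langle m\rangle&\text{if $p$ is simple,}\\ 1&\text{for all other $p\in|\D|$.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:haus}
Let $\D$ be an effective divisor on a connected complex manifold $\X$. Then $\Pi_1(\X,\D)$ is Hausdorff if and only if the meridian of every simple component of $\D$ has infinite order in $\pi_1(\U)$. In that case $\kappa$ identifies it with the open subgroupoid $\M_c\subset\M$.
\end{theorem}

\begin{proof}
By the computation above, $\kappa:\G\to\M$ is injective exactly when these meridians have infinite order. If it is injective, it is an open embedding into a Hausdorff manifold. Suppose instead that $\kappa(g)=\kappa(g')$ with $g\ne g'$. The local inverses of $\kappa$ through $g$ and $g'$ agree on the dense set $\Pi_1(\U)$, so $g$ and $g'$ have no disjoint neighbourhoods.
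\end{proof}

A loop around a puncture of a Riemann surface has finite order only for the once-punctured sphere. So for $n=1$ we recover the exception found in~\cite[\S4.1]{GLP}.

\subsection{The hull and the Stein property}

Let $B$ be a small ball about $p\in|\D|$. A \defn{local meridian} at $p$ is an element $m\in\pi_1(B^\circ)$ that is freely homotopic in $B^\circ$ to a small circle around a branch of $|\D|$. The local meridians generate $\pi_1(B^\circ)$. Let $T_m\subset\Gamma$ be the group generated by $m$ if the branch has multiplicity one, and the trivial group otherwise. Define
\[
I^N_p=\bigcap_m T_mN/N\ \subset\ \Gamma/N,
\]
where $m$ runs over all local meridians at $p$. This group commutes with each $m$, so it lies in $\K^N_p$. Since $\G\to\Pg$ is surjective, every arrow of $\M^N$ over $p$ is a product $kh$, with $k\in\K^N_p$ and $h\in\M^N_c$.

\begin{proposition}\label{prop:hull}
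Such a product $kh$ lies in $\Hg^N$ if and only if $k\in I^N_p$. The hull is a subgroupoid, and it agrees with $\M^N_c$ over the complement of the singular set of $|\D|$. The solution of any system whose monodromy is trivial on $N$ extends to an isomorphism over $\Hg^N$.
\end{proposition}

\begin{proof}
The arrows near $kh$ are the products $k(t(h'))h'$, with $h'\in\M^N_c$ near $h$. Suppose that $q=t(h')$ is a smooth point of $|\D|$, with meridian $m$. By~\eqref{eq:kernel}, such a product lies in $\M^N_c$ if and only if $k(q)\in T_mN/N$. This condition is locally constant in $q$.

The part of an irreducible component of $\partial\M^N$ that lies over the smooth locus of $|\D|$ is connected and dense in that component. So the component meets $\M^N_c$ if and only if this whole part is contained in $\M^N_c$. Applying this to the components through $kh$, whose local branches correspond to the branches of $|\D|$ at $p$, gives the first claim. It also shows that $\Hg^N=\M^N_c$ over smooth points.

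The connected group $(\M^N_c)_p$ centralizes the discrete normal subgroup $\K^N_p$ of $\M^N_p$. Hence $I^N_p\cdot(\M^N_c)_p$ is a group, and $\Hg^N$ is a subgroupoid. Finally, $\Psi^{\pm1}$ extend from $\M^N_c$ to $\Hg^N$ by reflexivity, since the difference lies in an analytic set of codimension at least two.
\end{proof}

\begin{theorem}\label{thm:stein}
If $\X$ is Stein, then $\Hg$ is Stein, and every holomorphic function on $\Pi_1(\X,\D)$ is the pullback of one on $\Hg$. The groupoid $\Pi_1(\X,\D)$ is Stein if and only if it is Hausdorff, $\X$ is Stein, and $I_p=1$ at every singular point of $|\D|$.
\end{theorem}

\begin{proof}
Recall that the complement of a hypersurface in a Stein manifold is Stein. Let $\X$ be Stein. Then $\GL(\sE_0)$ is the complement of a hypersurface in a vector bundle over $\X\times\X$, so $\Pg$ is Stein by Lemma~\ref{lem:E0}.

Let $O\subset\Pg$ be a coordinate ball and $\Omega$ a component of its preimage in $\M$. Let $\widehat\Omega\to O$ be the envelope of holomorphy of $\Omega$. Grauert and Remmert proved that if $Z$ is a hypersurface in the envelope $\widehat\Omega$ of a Riemann domain $\Omega$, then $\widehat\Omega\setminus Z$ is the envelope of its preimage in $\Omega$; see~\cite{GR} and~\cite[\S3.4]{JP}. So $\widehat\Omega^\circ$ is the envelope of $\Omega^\circ$. But $\Omega^\circ$ is a covering of the Stein manifold $O^\circ$, and hence is Stein~\cite{Stein}. Therefore $\Omega^\circ\cong\widehat\Omega^\circ$. By Lemma~\ref{lem:lift}, the inverse of this isomorphism extends to a map $\widehat\Omega\to\Omega$, so $\Omega=\widehat\Omega$ is Stein.

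Thus $\M$ is a locally Stein Riemann domain over a Stein manifold, and is Stein by the theorem of Docquier and Grauert~\cite{DG}. Removing a hypersurface, we find that $\Hg$ is Stein. A holomorphic function on $\G$ descends to $\M_c$ by density, and extends to $\Hg$ by Hartogs' theorem. It follows that $\M_c$ is Stein exactly when $\M_c=\Hg$. By~\eqref{eq:kernel} and Proposition~\ref{prop:hull}, this means that $I_p=1$ at all singular points. It remains to note that a Stein groupoid is Hausdorff and contains $\X$ as a closed submanifold.
\end{proof}

\section{The universal domain of solutions}\label{sec:univ}

Now let $\Pg$ be any algebraic model, for instance one of those in Examples~\ref{ex:pair} and~\ref{ex:log}. The group $\Gamma$ is then finitely generated, so it has only countably many subgroups of finite index.

\subsection{Systems with finite monodromy}

\begin{proposition}\label{prop:affine}
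If $N$ has finite index, then $\Hg^N$ is an algebraic groupoid, affine over $\X\times\X$, and $\Hg^N\setminus\M^N_c$ is a closed subvariety of codimension at least two.
\end{proposition}

\begin{proof}
By the Riemann existence theorem, $\Pi^N$ is an algebraic groupoid, finite \'etale over $\U\times\U$. Let $\overline\M$ be the normalization of $\Pg$ in $\Pi^N$. For a connected open set $O\subset\Pg$, a section of $\Pi^N$ over $O^\circ$ extends to a section of the finite map $\overline\M\to\Pg$ over $O$. By normality, its image is a connected component of the preimage of $O$. Hence $\M^N$ is the open subvariety of $\overline\M$ on which this map is \'etale.

We use the following strong form of purity~\cite[Tag 0ECD]{Stacks}: for a morphism from a normal variety to a smooth variety, the inclusion of the maximal open set on which it is \'etale is an affine morphism. It shows that $\M^N$ is affine over $\Pg$. The hull is the complement of a divisor in the smooth variety $\M^N$, so it too is affine over $\X\times\X$. The structure maps of $\M^N$ are both rational and holomorphic, hence regular.

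The union $\M^N_c$ of the identity components of the fibres of the smooth morphism $s$ is Zariski open~\cite[15.6.5]{EGA}. It contains $\Pi^N$ and meets every component of $\partial\Hg^N$, which gives the codimension bound.

Inversion clearly preserves $\Hg^N$. The preimage of $\M^N\setminus\Hg^N$ under the multiplication $\Hg^N\times_\X\Hg^N\to\M^N$ is a hypersurface or empty. It misses $\M^N_c\times_\X\M^N_c$, whose complement has codimension at least two. So it is empty, and $\Hg^N$ is a subgroupoid.
\end{proof}

\begin{proposition}\label{prop:coeff}
Let $N$ have finite index, and let $V_1,V_2\subset\X$ be affine open sets. Every regular function on the affine variety $s^{-1}(V_1)\cap t^{-1}(V_2)\subset\Hg^N$ is a matrix coefficient of a system whose monodromy is trivial on $N$.
\end{proposition}

\begin{proof}
The groupoid $\Hg^N$ acts on $Q=s^{-1}(V_2)$ by left multiplication, along the affine morphism $t:Q\to\X$. So $\sR=t_*\sO_Q$ is an equivariant quasi-coherent sheaf, with action
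\[
(g\cdot\varphi)(h)=\varphi(g^{-1}h).
\]
Restriction to the identity arrows defines a linear form $\xi:\sR|_{V_2}\to\sO_{V_2}$. Given a regular function $\psi$ on $s^{-1}(V_1)\cap t^{-1}(V_2)$, the formula $\varphi(h)=\psi(h^{-1})$ defines a section $\varphi\in\sR(V_1)$, and
\begin{equation}\label{eq:coeff}
\langle\xi,g\cdot\varphi\rangle=\varphi(g^{-1})=\psi(g).
\end{equation}

Every quasi-coherent sheaf on a noetherian algebraic stack is the filtered union of its coherent subsheaves~\cite[Proposition 15.4]{LMB}. Applied to the quotient stack of $\Hg^N$, this gives an equivariant coherent subsheaf $\sF\subset\sR$ containing $\varphi$. Since $s$ and $t$ are flat, $\sE=\sF^{\vee\vee}$ is equivariant. Moreover $\varphi$ and $\xi$ define sections of $\sE$ and $\sE^\vee$ for which~\eqref{eq:coeff} still holds.

Differentiating the action gives a flat $\sA$-connection where $\sE$ is locally free, and it extends to $\X$ by reflexivity. Over $\Pi^N$ the action is the parallel transport of this connection. So $\sE$ is the required system.
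\end{proof}

Regular functions separate the points of the finite isotropy groups of $\Pi^N$. Together with Lemma~\ref{lem:span}, the proposition therefore shows that $N_0$ is exactly the set of loops along which every system has trivial monodromy. Over $\U$, the common domain of the solutions is thus $\Pi^{N_0}$.

\subsection{The universal property}

\begin{definition}
Let $\hPi\subset\M^{N_0}$ be the set of arrows whose image in $\M^N$ lies in $\Hg^N$, for every normal subgroup $N$ of finite index. For $\Pg=\Pair(\X,\D)$ we denote it by $\hPi(\X,\D)$.

A \defn{family of paths} is a connected complex manifold $\W$ with holomorphic maps $s,t:\W\to\X$ such that $\W^\circ$ is nonempty, together with a holomorphic lift $c:\W^\circ\to\Pi^{N_0}$ of $(t,s)$. A system \defn{extends over} $\W$ if the pullbacks by $c$ of its matrix coefficients extend holomorphically across $\partial\W$.
\end{definition}

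\begin{theorem}\label{thm:univ}
For any algebraic model, $\hPi$ is a Hausdorff Lie groupoid with Lie algebroid $\sA$, and the solution of every system extends to an isomorphism $s^*\sE\to t^*\sE$ over $\hPi$. For any family of paths $(\W,c)$, the following are equivalent:
\begin{enumerate}
\item every system extends over $\W$;
\item every system with finite monodromy extends over $\W$;
\item $c$ extends to a holomorphic map $\W\to\hPi$.
\end{enumerate}
Thus $\hPi$ is the terminal object among the families of paths over which all systems extend.
\end{theorem}

\begin{proof}
In this proof, $N$ runs over the normal subgroups of finite index. By Proposition~\ref{prop:affine}, $\hPi$ is a subgroupoid of $\M^{N_0}$. Its complement is a union of irreducible components of $\partial\M^{N_0}$. Such a union is closed, so $\hPi$ is open.

We first extend the solutions. Let $\sE$ be a system with monodromy $\rho$. By Lemma~\ref{lem:span}, $\Psi$ is defined on $\Pi^{N_0}$, and hence on $\M^{N_0}_c$. Let $S\subset\partial\hPi$ be the set of smooth points $g$ such that $\sE$ is locally free at $s(g)$ and $t(g)$. By Proposition~\ref{prop:affine} and Baire's theorem, the points of $S$ whose image lies in $\M^N_c$ for every $N$ are dense in $S$. Let $g$ be such a point, and put $q=t(g)$.

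Taking $N=\Gamma$ shows that $g=kh$, with $k\in\K^{N_0}_q$ and $h\in\M^{N_0}_c$. Let $T=\K^{N_0}_q\cap\M^{N_0}_c$. Since $\M^{N_0}_c\to\M^N_c$ is surjective, the image of $T$ in $\Gamma/N$ is $\K^N_q\cap\M^N_c$, and this contains the image of $k$. So $k\in\overline T$. By Lemma~\ref{lem:span} there are $\tau_j\in T$ and constants $a_j$ with $\rho(k)=\sum a_j\rho(\tau_j)$. Hence
\[
\Psi(k(x))=\sum a_j\Psi(\tau_j(x))
\]
for $x\in\U$ near $q$, because both sides are flat and they agree at the base point. The right side is holomorphic at $q$. The arrows near $g$ have the form $k(t(h'))h'$ with $h'\in\M^{N_0}_c$, so $\Psi$ is holomorphic at $g$.

The negative Laurent coefficients of $\Psi$ along $S$ therefore vanish on a dense set, and so identically. Thus $\Psi$ extends across $S$, and by reflexivity to all of $\hPi$. Composing with inversion shows that $\Psi^{-1}$ extends too. This proves the first statement, and that (3) implies (1). Clearly (1) implies (2).

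Assume (2), and let $w\in\W$. Choose affine neighbourhoods $V_1$ of $s(w)$ and $V_2$ of $t(w)$, and embed $s^{-1}(V_1)\cap t^{-1}(V_2)\subset\Hg^N$ as a closed subvariety of an affine space. By Proposition~\ref{prop:coeff}, the pullbacks of the coordinate functions extend holomorphically near $w$. So $c$ induces a holomorphic map $c_N:\W\to\Hg^N$ for every $N$. All these maps cover the same map $\phi:\W\to\Pg$.

Let $O$ be a box centred at $\phi(w)$, and let $\W'$ be a connected neighbourhood of $w$ with $\phi(\W')\subset O$. The germ $c_N(w)$ defines a section $\sigma_N:O\to\M^N$, and $c_N=\sigma_N\circ\phi$ on $\W'$ by uniqueness of lifts. Fix $w'\in(\W')^\circ$. For every $N$, the image of $c(w')$ in $\Pi^N$ is fixed by the monodromy of $O^\circ$. The map $\Pi^{N_0}\to\prod_N\Pi^N$ is injective, so $c(w')$ itself is fixed. It therefore lies on a section $\sigma:O\to\M^{N_0}$, which lifts every $\sigma_N$. Then $\sigma\circ\phi$ extends $c$ over $\W'$, with values in $\hPi$. This proves (3).
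\end{proof}

\subsection{Comparison with the source-simply connected groupoid}

For $\Pg=\Pair(\X,\D)$, Proposition~\ref{prop:hull} makes the universal domain explicit.

\begin{corollary}\label{cor:compare}
Let $\D$ be an effective algebraic divisor on a smooth quasi-projective variety $\X$. Over $\U$, the groupoid $\hPi(\X,\D)$ is $\Pi_1(\U)/N_0$. At $p\in|\D|$, its isotropy group is the extension of that of $\Pair(\X,\D)$ by the discrete group
\[
\bigcap_m\overline{T_m}\big/N_0,
\]
where $m$ runs over the local meridians at $p$. The morphism $\Pi_1(\X,\D)\to\hPi(\X,\D)$ is an isomorphism if and only if the following hold:
\begin{enumerate}
\item $\pi_1(\U)$ is residually finite;
\item the meridian of each simple component generates an infinite subgroup that is closed in the profinite topology;
\item $I_p=1$ at every singular point of $|\D|$.
\end{enumerate}
\end{corollary}

\begin{proof}
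The displayed group commutes with the local meridians in every finite quotient, so it lies in $\K^{N_0}_p$. By Proposition~\ref{prop:hull}, it is the intersection of $\K^{N_0}_p$ with $\hPi$. Both $\Pi_1(\X,\D)$ and $\hPi(\X,\D)$ surject onto $\Pair(\X,\D)$, so the \'etale morphism between them is an isomorphism exactly when it is bijective on the kernels. These were computed for $\Pi_1(\X,\D)$ in \S\ref{sec:haus}. Bijectivity over $\U$ is (1). Given this, bijectivity over the smooth points of $|\D|$ is (2). Given both, bijectivity over the singular points is (3).
\end{proof}

\begin{example}[Two lines in the plane]
Let $\D\subset\PP^2$ be the union of two lines meeting at $p$. Then $\U\cong\CC\times\CC^*$, and each meridian generates $\Gamma=\ZZ$. So $\Pi_1(\PP^2,\D)$ is Hausdorff, and conditions (1) and (2) hold, but $I_p=\ZZ$. The isotropy group at $p$ is $\CC^2$ in $\Pi_1(\PP^2,\D)$, and $\CC^2\times\ZZ$ in $\hPi(\PP^2,\D)$.

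Concretely, the monodromy of any system is an automorphism that extends across each line away from $p$. By Hartogs' theorem it extends across $p$ as well, although the corresponding loops have no limit in $\Pi_1(\PP^2,\D)$.\qed
\end{example}

\begin{example}
If $\D\subset\PP^2$ is a smooth reduced curve of degree $d$, then $\Gamma=\ZZ/d$ and $\Pi_1(\PP^2,\D)$ is not Hausdorff. The universal domain is its quotient $\M_c$. At the other extreme, if $\D$ has no simple component, then $\Pi_1(\X,\D)$ is always Hausdorff, and it is universal if and only if $\pi_1(\U)$ is residually finite. Toledo~\cite{Toledo} constructed projective manifolds for which this fails with $\D=0$.\qed
\end{example}

\section{Embedding by a single system}\label{sec:single}

In this section $\sA=\sT_\X(-\D)$ and $\Pg=\Pair(\X,\D)$. Suppose that the solution of one locally free system is a proper embedding $\Pi_1(\X,\D)\to\GL(\sE)$. Then it separates the points of the groupoid, and it cannot be continued as a map to $\GL(\sE)$ on any larger connected Hausdorff manifold containing the groupoid as an open set. Indeed, properness forces this open set to be closed. We now determine when such a system exists.

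\subsection{Normal crossing divisors}

Let $\X$ be quasi-projective, and let $\D=\sum_{i=1}^lk_i\Z_i$ be an algebraic divisor whose support has simple normal crossings.

\begin{definition}
A representation $\rho:\Gamma/N\to\GL(V)$ is \defn{admissible} if it is faithful, has discrete image, and satisfies
\[
\rho(\Gamma)\cap\CC[\rho(m)]=\rho(\langle m\rangle)
\]
for the meridian $m$ of every simple component.
\end{definition}

\begin{proposition}\label{prop:embed}
If $\Gamma/N$ has an admissible representation, then there is a locally free system, with monodromy trivial on $N$, whose solution is a proper embedding of $\Hg^N$.
\end{proposition}

\begin{proof}
Adding a trivial summand preserves admissibility. So we may assume that the only scalar in $\rho(\Gamma)$ is $1$.

We begin by constructing the system. For $a\in\RR^l$, let $\sE^a$ be Deligne's logarithmic extension~\cite{Del} of the flat bundle with monodromy $\rho$, normalized so that the eigenvalues of the residue along $\Z_i$ have real parts in $[a_i,a_i+1)$. It is an algebraic vector bundle, being the restriction of such an extension on a projective compactification. Take a polydisc about $p\in|\D|$, and renumber so that the components through $p$ are $\Z_j=\{z_j=0\}$ for $j\le r$. On this polydisc, $\sE^a$ is the trivial bundle with fibre $V$ and connection
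\[
\nabla=d+\sum_{j\le r}R^a_j\,\frac{dz_j}{z_j},\qquad \exp(-2\pi iR^a_j)=\rho(m_j).
\]
The $R^a_j$ are constant and commute, and $\CC[R^a_j]=\CC[\rho(m_j)]$. Use the sector $0\le\arg z_j<2\pi$ to identify the fundamental groups at nearby base points, and to define $z^{R^a}=\prod z_j^{R^a_j}$. The transport along a loop $\ell$ based at $z$ is then
\begin{equation}\label{eq:loop}
\Psi^a(\ell)=z^{-R^a}\rho(\ell)\,z^{R^a}.
\end{equation}

Let $S_i$ be the algebra of polynomials in the residue along $\Z_i$ if $k_i=1$, and the algebra of scalars if $k_i>1$. It is a subbundle of $\mathrm{End}(\sE^a|_{\Z_i})$. In the frame above it is the constant algebra $\CC[\rho(m_i)]$ or $\CC$.

Since $\X$ is quasi-projective, there are a line bundle $\sL$ and a map $v:\sL\to(\sE^a)^{\oplus e}$ whose components generate $\sE^a$. The map $b\mapsto bv$ is injective on each fibre of $\mathrm{End}(\sE^a)$, so $S_i\cdot v(\sL)$ is a subbundle along $\Z_i$. Let $\sF^{a,i}\subset(\sE^a)^{\oplus e}$ be the locally free sheaf of sections whose restriction to $\Z_i$ lies in this subbundle.

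The vector field $f\partial_j$ acts by $f\partial_j+(f/z_j)R^a_j$, where the second term is absent for $j>r$. On $\Z_i$ this operator vanishes unless $j=i$ and $k_i=1$, in which case it is a multiple of the residue. So $\sF^{a,i}$ is a system. Put
\[
\sE=\sE_0\oplus\sE^0\oplus\bigoplus_{a,i}\sF^{a,i},
\]
where $\sE_0$ comes from Lemma~\ref{lem:E0}. Here $a$ runs over the finite set of vectors for which each $a_i$ is either zero or the real part of an eigenvalue of the residue of $\sE^0$ along $\Z_i$.

By Proposition~\ref{prop:hull}, the solution of $\sE$ is a morphism $\Psi:\Hg^N\to\GL(\sE)$. The summand $\sE_0$ shows that it is an immersion with kernel contained in $\K^N$. An element $k\in\K^N\cap\Hg^N$ acts on the fibre of $\sE^0$ by $\rho(k)$; over $|\D|$ this follows from~\eqref{eq:loop}, since $k$ commutes with the local meridians. So $\Psi$ is injective.

To prove properness, let $g_\nu\in\Pi^N$ be a sequence for which $\Psi(g_\nu)$ converges. We pass to subsequences freely. By Lemma~\ref{lem:E0} the images of the $g_\nu$ in $\Pg$ converge. Since $\Hg^N\to\Pg$ is \'etale and surjective, we can write $g_\nu=h_\nu\ell_\nu$, where $h_\nu$ converges in $\Hg^N$ and $\ell_\nu$ is a loop based at a point $x_\nu\to p$. The operators $\Psi(\ell_\nu)^{\pm1}$ are bounded. If $p\in\U$, discreteness shows that $\ell_\nu$ converges, so assume that $p\in|\D|$.

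For $i\le r$, boundedness on $\sF^{a,i}$ gives $\Psi^a(\ell_\nu)v=b^{a,i}_\nu v+O(z_i)$, with $b^{a,i}_\nu\in S_i$ bounded. The components of $v$ generate $\sE^a$, so
\begin{equation}\label{eq:approx}
\Psi^a(\ell_\nu)=b^{a,i}_\nu+O(z_i).
\end{equation}
We may assume that $|z_1|\le|z_j|$ at every $x_\nu$, for all $j\le r$. The algebra $S_1$ commutes with all the residues, so~\eqref{eq:loop} gives
\[
\rho(\ell_\nu)=b^{a,1}_\nu+z^{R^a}\,O(z_1)\,z^{-R^a}.
\]
Decompose $V=\bigoplus V_\lambda$ into joint generalized eigenspaces of the $\rho(m_j)$, and let $\lambda^a_j$ be the eigenvalue of $R^a_j$ on $V_\lambda$. The first term on the right is block diagonal. The block $V_\mu\to V_\lambda$ of the second term is
\[
O\Big(|z_1|\,\big|\log|z_1|\big|^{C}\prod_{j\le r}|z_j|^{\re(\lambda^a_j-\mu^a_j)}\Big)
\]
for some constant $C$.

Given $\mu$, choose $a$ with $a_j=\re\mu^0_j$ for $j\le r$. All the exponents in the product are then nonnegative. Hence the off-diagonal blocks of $\rho(\ell_\nu)$ tend to zero. Now take $a=0$ and $\lambda=\mu$, to see that the diagonal blocks of $\rho(\ell_\nu)-b^{0,1}_\nu$ tend to zero. Together with~\eqref{eq:approx}, this gives
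\[
\rho(\ell_\nu)=b^{0,1}_\nu+o(1)=b^{0,j}_\nu+o(1)\qquad\text{for every }j\le r.
\]
In particular $\rho(\ell_\nu)$ is bounded, and by the same argument so is its inverse. By discreteness we may assume that $\ell_\nu$ is a constant element $\gamma\in\Gamma/N$. Then $\rho(\gamma)\in S_j$ for every $j\le r$, so $\gamma\in I^N_p$ by admissibility. Thus $\ell_\nu=\gamma(x_\nu)$ converges in $\Hg^N$, and so does $g_\nu$.
\end{proof}

\begin{corollary}
For such a divisor $\D$, the conditions of Theorem~\ref{thm:univ} hold as soon as every locally free system with finite monodromy extends over $\W$.
\end{corollary}

\begin{proof}
If $N$ has finite index, the regular representation of $\Gamma/N$ is admissible, because the group elements act by linearly independent operators. Let $\sE$ be the resulting system. Since both $\sE$ and $\sE^\vee$ extend over $\W$, the map $\Psi\circ c$ extends to a holomorphic map $\W\to\GL(\sE)$. Its image lies in the closed submanifold $\Hg^N$. This produces the maps $c_N$, and the rest of the proof of Theorem~\ref{thm:univ} is unchanged.
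\end{proof}

\begin{theorem}\label{thm:single}
Let $\X$ be a smooth quasi-projective variety and $\D$ an effective algebraic divisor with simple normal crossing support. There is a locally free system whose solution is a proper embedding of $\Pi_1(\X,\D)$ if and only if the following hold:
\begin{enumerate}
\item $\pi_1(\U)$ has an admissible representation;
\item the meridian of each simple component has infinite order;
\item $I_p=1$ at every singular point of $|\D|$.
\end{enumerate}
In particular, if $\D$ has no simple component, such a system exists if and only if $\pi_1(\U)$ is isomorphic to a discrete subgroup of some $\GL_r(\CC)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:haus} and Proposition~\ref{prop:hull}, conditions (2) and (3) say that $\kappa:\G\to\Hg$ is an isomorphism. So sufficiency follows from Proposition~\ref{prop:embed}.

Conversely, let $\Psi:\G\to\GL(\sE)$ be a proper embedding. Then $\G$ is Hausdorff, so (2) holds and $\G=\M_c$. The map $\Psi$ extends to $\Hg$, in which $\G$ is dense. Properness forces $\G=\Hg$, which gives (3).

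Restricting $\Psi$ to an isotropy group over $\U$ shows that the monodromy $\rho$ is faithful and discrete. Let $m$ be the meridian at a simple point $q$, and suppose that $\rho(\gamma)\in\CC[\rho(m)]$. Then $\gamma$ commutes with $m$, so $\gamma\in\K_q$. The operator $\Psi(\gamma(x))$ is a fixed polynomial in $\Psi(m(x))$, and its determinant is a nonzero constant. It therefore converges in $\GL(\sE)$ as $x\to q$. By properness $\gamma\in\M_c$, and so $\gamma\in\langle m\rangle$ by~\eqref{eq:kernel}. Hence $\rho$ is admissible.
\end{proof}

\subsection{Riemann surfaces}\label{sec:curves}

In dimension one we need no algebraicity, and the rank can be made optimal. The system we use is modelled on the uniformizing connection of~\cite[\S4.2]{GLP}. There the projectivized solution is applied to a section, which gives an open embedding. We keep the whole solution and obtain a closed one.

\begin{theorem}\label{thm:curve}
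Let $\X$ be any connected Riemann surface and $\D$ any effective divisor, other than a single reduced point on $\PP^1$. Then there is a system of rank two whose solution is a proper embedding
\[
\Pi_1(\X,\D)\longrightarrow\GL(\sE).
\]
No system of rank one has this property if $\pi_1(\U)$ is nonabelian.
\end{theorem}

\begin{proof}
The last claim is clear. By Theorem~\ref{thm:haus} we have $\G=\M_c$. If $\U=\PP^1$, then $\G=\X\times\X$ and the trivial system works. We postpone the case $\X=\PP^1$, $\D=k\cdot p$ to the end.

Let $\tau$ be a coordinate identifying the universal cover $\widetilde\U$ with $\HH$ or $\CC$. The group $\Gamma$ lifts to a discrete subgroup of $\SL_2(\RR)$ in the first case, since it is either free or has even Euler number. In the second case it lifts to a discrete group of unipotent upper triangular matrices. Let $\sE|_\U$ be the flat bundle $(\widetilde\U\times\CC^2)/\Gamma$. A M\"obius change of $\tau$ will always be accompanied by the corresponding change of basis of $\CC^2$.

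Let $p$ be a point of multiplicity $k$ in $\D$. We can choose $\tau$ so that $z=e^{2\pi i\tau}$ is a coordinate at $p$, and the meridian acts by $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $\epsilon$ be $0$ or $\frac12$ according to the sign. The columns of
\[
F(\tau)=z^\epsilon\begin{pmatrix}z^{k-1}&\tau\\0&1\end{pmatrix}
\]
form a single-valued frame near $p$, which we use to extend $\sE$ over $p$. In this frame,
\[
\nabla=d+\left(\epsilon z^{k-1}+\begin{pmatrix}(k-1)z^{k-1}&\frac1{2\pi i}\\0&0\end{pmatrix}\right)\frac{dz}{z^k}.
\]
So $\sE$ is a system. The leading coefficient at $z=0$ is a scalar plus a nonzero nilpotent, so the isotropy group $\G_p\cong\CC$ acts faithfully. The monodromy is faithful too, so $\Psi$ is injective. It is an immersion because the induced map of Lie algebroids is injective on every fibre. Near points of $\U$ we use the frame $F$ with $k=1$ and $\epsilon=0$.

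Let $g_\nu\in\Pi_1(\U)$ be a sequence for which $\Psi(g_\nu)$ converges. If both endpoints converge in $\U$, then a subsequence of $g_\nu$ converges by discreteness. Otherwise, after inversion if necessary, the targets tend to a point $p\in|\D|$ and the sources tend to some $q\in\X$.

Represent the targets by points $\tau$ with $\im\tau\to\infty$, in the coordinate chosen for $p$. If $q\in|\D|$, represent the sources similarly by points $\tau'$ in the coordinate chosen for $q$. If $q\in\U$, use the coordinate for $p$ and take $\tau'$ convergent. The arrow $g_\nu$ is then a path in $\widetilde\U$ from $\gamma\tau'$ to $\tau$. Here $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ depends on $\nu$, and is a deck transformation composed with the fixed change of coordinate. Using primes for the data at $q$, we have
\[
\Psi=F(\tau)^{-1}\gamma F'(\tau')=z^{-\epsilon}z'^{\,\epsilon'}
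\begin{pmatrix}z^{1-k}z'^{\,k'-1}(a-c\tau)&z^{1-k}(c\tau'+d)(\gamma\tau'-\tau)\\ z'^{\,k'-1}c&c\tau'+d\end{pmatrix}.
\]
Hence
\begin{equation}\label{eq:ratios}
\frac{\Psi_{11}\Psi_{22}}{\det\Psi}=(a-c\tau)(c\tau'+d),\qquad
\frac{\Psi_{12}}{\Psi_{22}}=z^{1-k}(\gamma\tau'-\tau).
\end{equation}

We claim that $c=0$ for large $\nu$. This is automatic if $\widetilde\U=\CC$. If $\widetilde\U=\HH$, we use the argument of Shimizu's lemma. For a fixed large $h$, the region $\{\im\tau>h\}$ is a component of the preimage of a punctured neighbourhood of $p$, and likewise for $q$ if $q\in|\D|$. These neighbourhoods are equal or disjoint. So $\gamma\{\im\tau'>h\}$ is equal to $\{\im\tau>h\}$ or disjoint from it. If $c\ne0$, it is a horodisc of height $1/(c^2h)$, and therefore $|c|\ge1/h$. In that case
\[
|(a-c\tau)(c\tau'+d)|\ \ge\ h^{-2}\,\im\tau\,\im\tau'.
\]
The right side tends to infinity, while the left side is bounded by~\eqref{eq:ratios}. This proves the claim.

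Now $\Psi$ is triangular with bounded inverse, so $|\Psi_{22}|$ is bounded below. By~\eqref{eq:ratios}, $\tau-\gamma\tau'=O(z^{k-1})$. Put $x=e^{2\pi i\gamma\tau'}$. Then $|x|$ is comparable to $|z|$, and $g_\nu$ is the class of the path
\[
r\mapsto x\exp(rwx^{k-1}),\qquad 0\le r\le1,
\]
where $w=2\pi i(\tau-\gamma\tau')x^{1-k}$ is bounded. These are the coordinates $(x,w)$ of the Stokes groupoid of~\cite{GLP}. The endpoints of this path define a map to $\Pg$ that is holomorphic across $x=0$, with $u=(e^{wx^{k-1}}-1)/x^{k-1}$ and $J=e^{kwx^{k-1}}$. By Lemma~\ref{lem:lift}, the family of paths extends to a map into $\M$. Its image lies in $\M_c$, because $w=0$ gives the identity arrows. So a subsequence of $g_\nu$ converges in $\G$.

Finally, let $\X=\PP^1$ and $\D=k\cdot p$ with $k\ge2$, so that $\G=\Pg$. Take a global coordinate $z$ vanishing at $p$, and put $\tau=1/z$. Extend the trivial flat bundle over $p$ by the frame $\left(\begin{smallmatrix}z^{k-2}&\tau\\0&1\end{smallmatrix}\right)$. The connection has a pole of order $k$ with nonzero nilpotent leading coefficient, so $\Psi$ is again an injective immersion. For the transport from $x$ to a point $z$ near $p$, we have $\Psi_{12}=z^{2-k}(x^{-1}-z^{-1})$. If this is bounded as $z\to0$, then $x/z\to1$ and $z-x=O(x^k)$. So $u$ is bounded and $J\to1$, and a subsequence converges in $\Pg$.
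\end{proof}

In the excluded case, $\Gamma$ is trivial and Corollary~\ref{cor:compare} shows that the universal domain is $\Pair(\PP^1,p)$.

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbes and T.~Saito, \emph{Ramification and cleanliness}, Tohoku Math. J. \textbf{63} (2011), 775--853.

\bibitem{Bis} F.~Bischoff, \emph{Lie groupoids and logarithmic connections}, Selecta Math. (N.S.) \textbf{30} (2024), Paper No.~44.

\bibitem{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DelTan} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem{dHL} M.~del Hoyo and D.~L\'opez Garcia, \emph{On Hausdorff integrations of Lie algebroids}, arXiv:2003.14364.

\bibitem{DG} F.~Docquier and H.~Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. \textbf{140} (1960), 94--123.

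\bibitem{GR} H.~Grauert and R.~Remmert, \emph{Konvexit\"at in der komplexen Analysis}, Comment. Math. Helv. \textbf{31} (1956), 152--183.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{GL} M.~Gualtieri and S.~Li, \emph{Symplectic groupoids of log symplectic manifolds}, Int. Math. Res. Not. (2014), 3022--3074.

\bibitem{GLP} M.~Gualtieri, S.~Li and B.~Pym, \emph{The Stokes groupoids}, J. Reine Angew. Math. \textbf{739} (2018), 81--119; arXiv:1305.7288.

\bibitem{JP} M.~Jarnicki and P.~Pflug, \emph{Extension of holomorphic functions}, de Gruyter, 2000.

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Mal} A.~I.~Mal'cev, \emph{On isomorphic matrix representations of infinite groups}, Mat. Sbornik \textbf{8} (1940), 405--422.

\bibitem{MM} I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press, 2003.

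\bibitem{Nik} N.~Nikolaev, \emph{Geometric convolution product}, arXiv:2612.07845.

\bibitem{QT} W.~Qaisar and G.~Taroyan, \emph{Liquid Tannaka duality I: classical case}, arXiv:2511.23180.

\bibitem{Saito} T.~Saito, \emph{Wild ramification and the cotangent bundle}, J. Algebraic Geom. \textbf{26} (2017), 399--473; arXiv:1301.4632.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Stein} K.~Stein, \emph{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math. \textbf{7} (1956), 354--361.

\bibitem{Toledo} D.~Toledo, \emph{Projective varieties with non-residually finite fundamental group}, Publ. Math. IH\'ES \textbf{77} (1993), 103--119.

\end{thebibliography}

\end{document}
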